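\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\rank}{rank}
\newcommand{\hdg}{\mathrm{hdg}}

\title{Almost all elliptic fibrations on a K3 surface are generic}
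\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the jacobian elliptic fibrations on a complex K3 surface of Picard number at least $5$ and large discriminant cannot concentrate on a proper subvariety of their moduli space. The bound saves a power of the discriminant and is uniform in the surface. For surfaces without real or complex multiplication we find the optimal power.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface with N\'eron--Severi lattice $S_X$ of rank $\rho$, transcendental lattice $T_X$ and \emph{discriminant} $D=|\det T_X|$. Let $\cJ_X$ be the set of its \emph{jacobian} elliptic fibrations, that is, those having a section. Each of them has a Weierstrass equation
\[
y^2=x^3+a(t)x+b(t),\qquad \deg a\le 8,\quad \deg b\le 12,
\]
and so defines a point of the $18$-dimensional moduli space $\cM$ of jacobian elliptic K3 surfaces. In this way $\cJ_X/{\Aut(X)}$, which is finite by a theorem of Sterk \cite{Sterk}, becomes a subset of $\cM$. This paper describes the position of that subset with respect to the algebraic subvarieties of $\cM$.

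The cardinality of $\cJ_X/{\Aut(X)}$ was studied by Oguiso \cite{Oguiso}, by Braun, Kimura and Watari \cite{BKW} and by Mezzedimi \cite{Mezzedimi}. Festi and Veniani \cite{FV} then found the general formula
\begin{equation}\label{eq:FV}
|\cJ_X/{\Aut(X)}|=\sum_{W\in\cW_X}|\OO^\sharp_\hdg(T_X)\backslash \OO(T_X^\sharp)/\OO^\sharp(W)|.
\end{equation}
Here $\cW_X$ is the genus of the \emph{frames}, the orthogonal complements in $S_X$ of a fiber and a section, and $\sharp$ refers to discriminant groups.

Evaluating \eqref{eq:FV} requires a list of $\cW_X$, which is out of reach when $D$ is large. Moreover, many properties of a fibration are not determined by its frame: for instance, having a cuspidal fiber, or a prescribed ramification of the $j$-map. Such properties define subvarieties of $\cM$ which in general have no lattice-theoretic description.

Several known results bear on surfaces of large discriminant.
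\begin{itemize}
\item Nikulin's finiteness theorems \cite{NikulinEll} and Biermann's results on genera of large determinant \cite{Biermann} concern the lattices only.
\item The Andr\'e--Oort theorem \cite{Tsimerman} applies to arbitrary subvarieties, but only to surfaces with CM period, for example those with $\rho=20$.
\item The Andr\'e--Pink--Zannier theorem \cite{OrrFam,RY} concerns a single Hecke orbit, whereas here the surface varies arbitrarily.
\item Ergodic methods, as used by Ellenberg and Venkatesh \cite{EV}, give equidistribution of genera. In our setting the fibrations need not equidistribute: the period of $X$ can force all of them into a small neighborhood of a cusp.
\end{itemize}
We are not aware of an earlier statement valid for all surfaces and all subvarieties.

Our main result, Theorem~\ref{thm:main}, gives absolute constants $C,\delta>0$ with the following property. If $\rho\ge5$, then every closed subvariety $Z\subsetneq\cM$ satisfies
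\begin{equation}\label{eq:intro}
|Z\cap(\cJ_X/{\Aut(X)})|\le C\deg(Z)\,D^{-\delta}\,|\cJ_X/{\Aut(X)}|.
\end{equation}
Nothing is assumed about the period of $X$. Thus every Zariski open property of the general elliptic K3 surface holds for almost all fibrations on \emph{each} K3 surface with $\rho\ge5$ and large discriminant. The statement is false for $\rho=4$.

Our second result, Theorem~\ref{thm:structure}, explains why a fibration lies in a fixed $Z$. Suppose that $X$ has no real or complex multiplication. Then, with $O(D^\varepsilon)$ exceptions, the fibrations in $Z$ have a reducible fiber or a nonzero section of bounded height. For such $X$ the proportion of fibrations in $Z$ is $O(D^{-1/2+\varepsilon})$ as soon as $\rho\ge4$, and the exponent $1/2$ is optimal. For the other surfaces we only obtain the much smaller exponent $\delta$.

We give the following applications:
\begin{itemize}
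\item almost all fibrations have $24$ nodal fibers (Theorem~\ref{thm:nodal});
\item the sum \eqref{eq:FV} satisfies an asymptotic formula which needs no enumeration of $\cW_X$ (Theorem~\ref{thm:count});
\item the analogue of \eqref{eq:intro} holds for polarizations of any fixed degree when $\rho\ge4$ (Theorem~\ref{thm:pol}).
\end{itemize}

The idea of intersecting a subvariety with a Hecke translate and inducting on the dimension comes from the work of Edixhoven, Yafaev and Klingler on the Andr\'e--Oort conjecture \cite{Edixhoven,EY,KY}. Their input is a large Galois orbit. We use instead a random walk along Kneser's neighbors \cite{Kneser}, which is available for every period. The proof of Theorem~\ref{thm:structure} follows the strategy of Pila and Zannier, in the form applied to Hecke orbits by Orr \cite{OrrFam}.

\subsection*{Contents of the paper}
Section~\ref{sec:main} contains both theorems and their proofs, for a general class of orthogonal modular varieties. Applications and sharpness examples are collected in Section~\ref{sec:examples}.

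\section{Main theorems}\label{sec:main}

We fix notation in \S\ref{sec:lattices} and prove three lemmas in \S\ref{sec:prelim}. The theorems are stated in \S\ref{sec:statement} and proved in \S\ref{sec:proof1} and \S\ref{sec:proof2}.

\subsection{Lattices and modular varieties}\label{sec:lattices}

We write $\bU$ for the hyperbolic plane and take root lattices to be negative definite. For a lattice $L$ of signature $(2,m)$, let
\[
\Omega_L=\{[\omega]\in\IP(L\otimes\IC)\mid \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]

Fix an even lattice $\Lambda$ of signature $(2,n)$, $n\ge3$, which contains $\bU$. It is unique in its genus \cite[Thm.~1.14.2]{Nikulin}. Put $V=\Lambda\otimes\IQ$, $\Omega=\Omega_\Lambda$ and $\cM=\OO(\Lambda)\backslash\Omega$. This is an irreducible quasi-projective variety of dimension $n$. We embed its Baily--Borel compactification \cite{BB} in a projective space by modular forms of some weight $k$. For a Zariski closed subset $Z\subset\cM$, we let $\deg Z$ be the sum of the degrees of the closures of its irreducible components. The letter $C$ denotes positive constants depending only on $\Lambda$ and this embedding.

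Let $Y$ be an irreducible closed subvariety of dimension $d$ of an arithmetic quotient of $\Omega_L$. Let $\vol(Y)$ be the integral over $Y$ of the $d$th power of the Chern form of the Hodge line bundle. It equals the degree of that bundle on the Baily--Borel closure of $Y$, and it is a positive integer if the group is neat (see \cite{Mumford}). The congruence subgroup of level $3$ is neat. Hence
\begin{equation}\label{eq:vol}
\vol(Y)\ge 3^{-(m+2)^2}\quad\text{for } Y\subset\OO(L)\backslash\Omega_L,
\end{equation}
while $\deg Y=k^d\vol(Y)$ for $Y\subset\cM$.

A \emph{copy} of $\Lambda$ is a lattice $\Lambda'\subset V$ isometric to $\Lambda$. It determines a canonical quotient map $u_{\Lambda'}\colon\Omega\to\cM$. For $x\in\Omega$ we put
\[
W(\Lambda',x)=\Lambda'\cap x^\perp,\qquad T(\Lambda',x)=\Lambda'\cap W(\Lambda',x)^\perp .
\]
The first lattice is negative definite and the second carries a Hodge structure. The stabilizer $\Gamma_x$ of $x$ in $\OO(\Lambda')$ and the group of Hodge isometries of $T(\Lambda',x)$ are finite subgroups of $\mathrm{GL}_{n+2}(\IZ)$. Their orders are therefore at most $C$.

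\begin{definition}
Let $T$ be one of the Hodge lattices $T(\Lambda,x)$. Its \emph{packet} is the finite set
\[
\cP(T)=\{u_\Lambda(x')\mid T(\Lambda,x')\text{ is Hodge isometric to }T\}\subset\cM.
\]
We put $r=n+2-\rank T$ and $D=|\det T|$. We give $\cP(T)$ the probability measure $\mu$ with weights proportional to $1/|\Gamma_{x'}|$.
\end{definition}

We write $\mu(Z)$ for $\mu(Z\cap\cP(T))$. It differs from $|Z\cap\cP(T)|/|\cP(T)|$ by a bounded factor.

The main example is $\Lambda=\bU^2\oplus\bE_8^2$. By the Torelli theorem and the surjectivity of the period map, the points of $\cM$ are then the isomorphism classes of K3 surfaces with a jacobian fibration, and $W(\Lambda,x)$ is the frame. If $\cJ_X\neq\emptyset$, then $S_X$ contains $\bU$, so $X$ is determined by the Hodge lattice $T_X$ (use \cite[Thm.~1.14.2]{Nikulin}). Therefore
\[
\cJ_X/{\Aut(X)}=\cP(T_X),\qquad r=\rho-2 .
\]
The points with frame $W\in\cW_X$ are the orbits of $\OO_\hdg(T_X)\times\OO(W)$ on the anti-isometries $T_X^\sharp\to W^\sharp$, as in \eqref{eq:FV}, and the stabilizers are the groups $\Gamma_x$. Summing over these points gives
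\begin{equation}\label{eq:mass}
\sum\frac1{|\Gamma_x|}=\frac{|\OO(T_X^\sharp)|}{|\OO_\hdg(T_X)|\,|\OO(W)|}.
\end{equation}

\subsection{Preliminary results}\label{sec:prelim}

In this subsection we fix $T$ with $r\ge3$ and a prime $p>n$ not dividing $D\det\Lambda$.

Let $(\Lambda_0,x)$ represent a point of $\cP(T)$, and put $W=W(\Lambda_0,x)$. Then $W_p=W\otimes\IZ_p$ is a unimodular orthogonal summand of $\Lambda_0\otimes\IZ_p$. Given an isotropic line $\ell\subset W_p/pW_p$, write
\[
W_p=(\IZ_pe+\IZ_pf)\oplus K,\qquad e^2=f^2=0,\quad e\cdot f=1,
\]
with $e$ spanning $\ell$. The \emph{neighbor} $\Lambda_0(\ell)$ is obtained by replacing $W_p$ with $(\IZ_pp^{-1}e+\IZ_ppf)\oplus K$, and changing nothing else. It depends only on $\ell$ (see \cite{Kneser}). It is a copy of $\Lambda$, and $T(\Lambda_0(\ell),x)=T(\Lambda_0,x)$. We recover $\Lambda_0$ as the neighbor of $\Lambda_0(\ell)$ along the \emph{return line}, which is spanned by $pf$.

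The number of isotropic lines is the same for all points of $\cP(T)$, and it is at least $p^{r-2}$. Since $r\ge3$, the quadratic form does not vanish on any hyperplane, so a hyperplane contains at most $3p^{r-3}$ isotropic lines. Thus:
\begin{equation}\label{eq:hyperplane}
\text{a random $\ell$ lies in a given proper subspace with probability at most $3/p$.}
\end{equation}

A \emph{chain} is a tuple $(\Lambda_0,\Lambda_1,\Lambda_2,x)$ in which $\Lambda_{i+1}$ is a neighbor of $\Lambda_i$. We weight the $\OO(V)$-classes of chains by the inverse orders of their stabilizers and normalize to a probability measure. This measure is invariant under reversing the chain. By the orbit-stabilizer formula, a random chain is obtained by choosing any one of the three pairs $(\Lambda_i,x)$ according to $\mu$, and then choosing the two isotropic lines uniformly.

For a nonzero endomorphism $\psi$ of $W\otimes\IQ=V\cap x^\perp$, let $\nu(\Lambda_i,\psi)$ be the least integer $\nu$ such that $p^\nu\psi$ preserves $W(\Lambda_i,x)\otimes\IZ_p$.

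\begin{lemma}\label{lem:growth}
Fix $(\Lambda_0,x)$ and a nonzero traceless endomorphism $\psi$ of $W\otimes\IQ$. A random chain starting at $(\Lambda_0,x)$ satisfies $\nu(\Lambda_2,\psi)\le\nu(\Lambda_0,\psi)$ with probability at most $C/p$.
\end{lemma}

\begin{proof}
Let $L_i=W(\Lambda_i,x)\otimes\IZ_p$, and let $\ell,\ell'$ be the two lines. Rescale $\psi$ so that $\nu(\Lambda_0,\psi)=0$. Its reduction modulo $p$ is nonzero and traceless, hence not scalar, because $p>r$. By \eqref{eq:hyperplane}, outside an event of probability at most $3(r+1)/p$, the line $\ell$ is not an eigenline of $\psi$ and $\ell'$ is not orthogonal to the return line.

In this case lift $\ell'$ to an isotropic vector $e'\in L_1$ with $e'\cdot pf=1$. Then $\tilde e=pe'$ lies in $L_0$ and spans $\ell$ modulo $p$. Moreover
\[
p^{-2}\tilde e\in L_2,\qquad p^2L_2\subset\IZ_p\tilde e+p^2L_1\subset\IZ_p\tilde e+pL_0 .
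\]
If $\psi$ preserved $L_2$, we would get $\psi(\tilde e)\in\IZ_p\tilde e+pL_0$, and $\ell$ would be an eigenline. So $\nu(\Lambda_2,\psi)>0$.
\end{proof}

The next lemma is where a large discriminant is needed.

\begin{lemma}\label{lem:distinct}
Suppose that $D\ge Cp^{2r^2}$. For every $(\Lambda_0,x)$ and every $z\in\cM$, a random line $\ell$ satisfies $u_{\Lambda_0(\ell)}(x)=z$ with probability at most $C/p$.
\end{lemma}

\begin{proof}
Identify $T$ with $T(\Lambda_0,x)$ and put $c=|\det\Lambda|$. Let $G$ be the set of $\gamma\in\OO(V)$ which fix $T$ pointwise and satisfy $p^2\gamma\Lambda_0\subset\Lambda_0$. We first show that some primitive vector $w\in W$ is fixed by all of $G$.

For $\gamma\in G$, put $V_\gamma=(\gamma-1)V\subset W\otimes\IQ$ and $L_\gamma=\Lambda_0\cap V_\gamma$. The orthogonal projection to $V_\gamma$ maps $\Lambda_0^\vee$ onto $L_\gamma^\vee$, and $\gamma-1$ factors through this projection. Hence $cp^2(\gamma-1)$ maps $L_\gamma^\vee$ injectively into $L_\gamma$. Its eigenvalues have absolute value at most $2cp^2$, because $V_\gamma$ is definite. So $|\det L_\gamma|\le(2cp^2)^r$.

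By Minkowski's second theorem, $V_\gamma$ is spanned by vectors $v\in W$ with $|v^2|\le Cp^{2r}$. If the spaces $V_\gamma$ together spanned $W\otimes\IQ$, Hadamard's inequality would give $D\le c\,|\det W|\le Cp^{2r^2}$. The hypothesis excludes this, so we can take $w$ orthogonal to all $V_\gamma$.

By \eqref{eq:hyperplane} we may discard the lines orthogonal to $w$. For every other line $\ell$, the return line of $\Lambda_0(\ell)$ is spanned by $pw$, because $pw\equiv(w\cdot e)\,pf$ modulo $p\Lambda_0(\ell)\otimes\IZ_p$.

Call two such lines $\ell_1,\ell_2$ equivalent if some $\gamma\in\OO(V)$ fixing $T$ pointwise maps $\Lambda_0(\ell_1)$ onto $\Lambda_0(\ell_2)$. The lines giving the point $z$ form at most $|\OO_\hdg(T)|\le C$ equivalence classes. Any such $\gamma$ lies in $G$, since $p\Lambda_0\subset\Lambda_0(\ell_1)$ and $p\Lambda_0(\ell_2)\subset\Lambda_0$. So $\gamma$ fixes $w$ and maps one return line to the other. It follows that $\gamma\Lambda_0=\Lambda_0$, that is, $\gamma\in\Gamma_x$. Each class thus has at most $C$ elements, out of at least $p$ lines.
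\end{proof}

Now let $Z\subsetneq\cM$ be an irreducible closed subvariety of dimension $d$ meeting $\cP(T)$. A \emph{branch} of $Z$ for a copy $\Lambda'$ is an irreducible component of the analytic set $u_{\Lambda'}^{-1}(Z)$. The branches have dimension $d$ and are permuted transitively by $\OO(\Lambda')$. At most $C\deg Z$ of them pass through a given $x$, because $|\Gamma_x|\le C$ and the multiplicity of $Z$ at a point is at most $\deg Z$.

For a branch $B$, let $N_B\subset V$ be the space of vectors orthogonal to all points of $B$. Then $\dim N_B\le r$. At a very general point of $B$ the transcendental part of $V$ is $N_B^\perp$. Let $E_B$ be its algebra of Hodge endomorphisms. The elements of $E_B$ are Hodge endomorphisms at every point of $B$. By Zarhin \cite{Zarhin}, $E_B$ is a number field, and the Hodge group at a very general point of $B$ is $\SO(V)$ if $N_B=0$ and $E_B=\IQ$.

\begin{definition}
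We say that $Z$ is of the \emph{first kind} if $0<\dim N_B<r$, or if $N_B=0$ and $E_B\ne\IQ$. Otherwise it is of the \emph{second kind}.
\end{definition}

\begin{lemma}\label{lem:second}
Let $Z$ be of the second kind, let $(\Lambda_0,x)$ represent a point of $\cP(T)$, and let $B$ be a branch for $\Lambda_0$ through $x$. Consider the copies $\Lambda'$ such that $T(\Lambda',x)=T(\Lambda_0,x)$ and $B$ is a branch for $\Lambda'$. They give at most $C\deg Z$ different points $u_{\Lambda'}(x)$.
\end{lemma}

\begin{proof}
We may assume that $d>0$. By transitivity, for each $\Lambda'$ there is $g\in\OO(V)$ with $g\Lambda'=\Lambda_0$ and $gB=B$. Then $u_{\Lambda'}(x)=u_{\Lambda_0}(gx)$. Let $\Gamma_B$ be the stabilizer of $B$ in $\OO(\Lambda_0)$. We claim that there is a lattice $L\subset V$ with $B\subset\Omega_L$ which is preserved by $\Gamma_B$ and by all these $g$.

If $\dim N_B=r$, take $L=T(\Lambda_0,x)$. Indeed, the isometries in question preserve $N_B^\perp=L\otimes\IQ$, and $\Lambda'\cap N_B^\perp=\Lambda_0\cap N_B^\perp=L$.

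Suppose now that $N_B=0$ and $E_B=\IQ$. The connected algebraic monodromy group of a polarized variation of Hodge structure is normal in the generic Hodge group \cite[Thm.~1]{Andre}. It is nontrivial when the period map is not constant, by the theorem of the fixed part. We apply this to the smooth locus of $Z$ at a neat level. Since $\SO(V)$ is almost simple, the Zariski closure of $\Gamma_B$ contains $\SO(V)$.

The stabilizer of $B$ in $\OO(V\otimes\IR)$ is a closed subgroup whose Lie algebra is normalized by $\Gamma_B$. This Lie algebra is therefore $0$ or $\mathfrak{so}(2,n)$. In the second case $Z=\cM$. So the stabilizer is discrete and acts properly discontinuously on $\Omega$. As $\Gamma_B\backslash B$ has finite volume, $\Gamma_B$ has finite index in it. We can then take for $L$ the intersection of the finitely many lattices $g\Lambda_0$ with $g\in\OO(V)$ and $gB=B$. This proves the claim.

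Let $S$ be the stabilizer of $B$ in $\OO(L)$, and let $i$ be the index of $\Gamma_B$ in $S$ as groups of transformations of $B$. Every $gx$ lies in $Sx$, which is a union of at most $i$ orbits of $\Gamma_B$. It remains to bound $i$.

The stabilizer $\Gamma'$ of $L$ in $\OO(\Lambda_0)$ acts on $L$ through a subgroup of finite index of $\OO(L)$. So $\Gamma'\backslash\Omega_L$ has finite morphisms to $\cM$ and to $\OO(L)\backslash\Omega_L$. The image $Z'$ of $B$ in $\Gamma'\backslash\Omega_L$ is a component of the preimage of $Z$. It maps birationally to $Z$, because $\Gamma_B\subset\Gamma'$. It maps with degree at least $i$ to its image $Y\subset\OO(L)\backslash\Omega_L$, as one sees from the $S$-orbit of a very general point of $B$. By \eqref{eq:vol},
\[
i\le\vol(Z)/\vol(Y)\le C\deg Z.\qedhere
\]
\end{proof}

\subsection{Statements and corollaries}\label{sec:statement}

\begin{theorem}\label{thm:main}
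There are $C,\delta>0$, with $\delta$ depending only on $n$, such that for every $T$ with $r\ge3$ and every Zariski closed subset $Z\subsetneq\cM$,
\[
|Z\cap\cP(T)|\le C\deg(Z)\,D^{-\delta}\,|\cP(T)|.
\]
\end{theorem}

For $\Lambda=\bU^2\oplus\bE_8^2$ this is \eqref{eq:intro}. In particular, a packet with $r\ge3$ lies on no proper subvariety of degree less than $D^\delta/C$.

\begin{theorem}\label{thm:structure}
Let $Z\subsetneq\cM$ be Zariski closed. There is $c=c(Z)$ with the following property. For every $\varepsilon>0$ and every $T$, all but $O_{Z,\varepsilon}(D^\varepsilon)$ points $u_\Lambda(x)\in Z\cap\cP(T)$ satisfy one of these conditions:
\begin{enumerate}
\item $W(\Lambda,x)$ contains a nonzero vector $w$ with $|w^2|\le c$;
\item $T$ has a nonscalar Hodge endomorphism whose minimal polynomial has coefficients of absolute value at most $c$.
\end{enumerate}
\end{theorem}

Condition (2) depends only on $T$. It never holds for a K3 surface without real or complex multiplication.

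\begin{corollary}\label{cor:sharp}
Let $\Lambda=\bU^2\oplus\bE_8^2$ and let $Z\subsetneq\cM$ be Zariski closed. Let $X$ be a K3 surface with $\rho\ge4$ such that $T_X$ does not satisfy condition \textup{(2)}. Then
\[
|Z\cap(\cJ_X/{\Aut(X)})|\ll_{Z,\varepsilon}D^{-1/2+\varepsilon}\,|\cJ_X/{\Aut(X)}|+D^\varepsilon,
\]
and the last term can be omitted.
\end{corollary}

\begin{proof}
We may assume that $\cJ_X\ne\emptyset$. By \eqref{eq:mass}, the frame of a $\mu$-random fibration is distributed in $\cW_X$ with weights proportional to $1/|\OO(W)|$. By Siegel's theorem \cite{Siegel}, the average number of vectors of square $-m$ is a constant depending on $m$ and $r$ times
\[
D^{-1/2}\prod_p\beta_p .
\]
Here $\beta_p$ is the density at $m$ of the image of the Haar measure of $W\otimes\IZ_p$ under $v\mapsto-v^2$.

This density is constant on $m(\IZ_p^\times)^2$, so it is at most the inverse of the measure of that set. Thus $\beta_p\le3$ for $p\nmid2m$, and $\beta_p\ll_m1$ for $p\mid2m$. For $p\nmid 2mD$ we have $\beta_p=1+O(p^{-2})$ if $r\ge4$. If $r\in\{2,3\}$, we have $\beta_p=1-(-1)^r\chi(p)/p$, with $\chi$ an odd quadratic character of conductor $O(mD)$. The standard bounds $D^{-\varepsilon}\ll L(1,\chi)\ll D^\varepsilon$ now give $\prod_p\beta_p\ll_{m,\varepsilon}D^\varepsilon$. Summing over $m\le c$ and applying Theorem~\ref{thm:structure} proves the inequality.

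To omit the last term, we show that $|\cP(T_X)|\gg D^{1/2-\varepsilon}$. By \eqref{eq:mass} it suffices to bound $|\OO(T_X^\sharp)|\mass(\cW_X)$ from below, where $\mass(\cW_X)=\sum_W1/|\OO(W)|$. This product is the weighted number of $\OO(\Lambda)$-orbits of primitive embeddings $T_X\hookrightarrow\Lambda$. By Siegel's theorem for indefinite forms \cite{Siegel}, it equals a positive constant depending on $r$ times $D^{(r-1)/2}\prod_p\alpha_p$, where $\alpha_p$ is the local density of primitive embeddings.

As $\Lambda$ is even unimodular, primitive embeddings form a smooth scheme over $\IZ$, so $\alpha_p$ is computed by counting injective isometries of quadratic spaces modulo $p$. This count gives $\alpha_p\gg1$ for all $p$. For $p\nmid 2D$ it gives $\alpha_p=1+O(p^{-2})$ if $r\ge3$, and $\alpha_p=1+\chi(p)/p+O(p^{-2})$ if $r=2$. Hence $\prod_p\alpha_p\gg D^{-\varepsilon}$, as required.
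\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

The induction step is the following inequality.

\begin{proposition}\label{prop:step}
Let $r\ge3$, and let $p>n$ be a prime with $p\nmid D\det\Lambda$ and $D\ge Cp^{2r^2}$. Let $Z\subsetneq\cM$ be irreducible, of dimension $d$ and degree $\Delta$. Then there is a closed subset $Z_1\subset\cM$ of dimension less than $d$, empty if $d=0$, such that
\[
\deg Z_1\le p^{2n+4}\Delta^{d+1}\qquad\text{and}\qquad \mu(Z)^2\le\frac{C\Delta^2}{p}+\mu(Z_1).
\]
\end{proposition}

\begin{proof}
We may assume that $\mu(Z)>0$. Call $u_{\Lambda_0}(x)$ and $u_{\Lambda_2}(x)$ the \emph{ends} of a chain. Given the middle pair $(\Lambda_1,x)$, the ends are independent and identically distributed. Each of them has distribution $\mu$. By the Cauchy--Schwarz inequality, both lie in $Z$ with probability at least $\mu(Z)^2$.

Call a chain \emph{degenerate} if some $B\ni x$ is a branch of $Z$ both for $\Lambda_0$ and for $\Lambda_2$. We claim that this happens with probability at most $C\Delta^2/p$.

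Suppose that $Z$ is of the second kind, and fix $(\Lambda_0,x)$. There are at most $C\Delta$ choices for $B$. By Lemma~\ref{lem:second}, the other end of a degenerate chain lies in a fixed set of at most $C\Delta^2$ points. The claim follows from Lemma~\ref{lem:distinct}, applied to the second step.

Suppose that $Z$ is of the first kind. To each branch $B\ni x$ we attach a finite nonempty set $\Psi_B$ of nonzero traceless endomorphisms of $V\cap x^\perp$. If $N_B\ne0$, we take the traceless part of the orthogonal projection onto $N_B$. If $N_B=0$, we fix an irreducible polynomial of degree at least $2$ with a root in $E_B$, the same for all branches. We then take the traceless parts of the restrictions of all its roots in $E_B$. This construction commutes with the action of $\OO(V)$. Put
\[
\nu(\Lambda_i,B)=\max_{\psi\in\Psi_B}\nu(\Lambda_i,\psi).
\]
Call a chain \emph{exceptional} if $\nu(\Lambda_2,B)\le\nu(\Lambda_0,B)$ for some branch $B\ni x$ for $\Lambda_0$. By Lemma~\ref{lem:growth} this has probability at most $C\Delta/p$. If a chain is degenerate, then either it or its reverse is exceptional. The claim follows in this case too.

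It remains to locate the nondegenerate chains with both ends in $Z$. Consider the tuples $(\Lambda_0,\Lambda_1,\Lambda_2,x)$ in which $x\in\Omega$ is arbitrary and $\Lambda_{i+1}$ is the neighbor of the copy $\Lambda_i$ along any isotropic line of $\Lambda_i/p\Lambda_i$. Their $\OO(V)$-classes form a finite union $\cM_p$ of arithmetic quotients of $\Omega$. The two ends define finite morphisms $a,b\colon\cM_p\to\cM$, whose fibers have at most $p^{2n+4}$ points. These extend to the Baily--Borel compactifications, and $a^*\mathcal O(1)\cong b^*\mathcal O(1)$ is the ample bundle $\mathcal L$ of modular forms of weight $k$.

The closure of $a^{-1}(Z)$ has $\mathcal L$-degree at most $p^{2n+4}\Delta$. The closure of $Z$ is cut out set-theoretically by forms of degree $\Delta$, so $b^{-1}(Z)$ is cut out by sections of $\mathcal L^{\Delta}$. By B\'ezout's inequality, the degrees of the irreducible components of
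\[
Y=a^{-1}(Z)\cap b^{-1}(Z)
\]
add up to at most $p^{2n+4}\Delta^{d+1}$. Let $Z_1$ be the image under $a$ of the components of dimension less than $d$.

A chain with both ends in $Z$ is a point of $Y$. The local dimension of $Y$ there equals that of $u_{\Lambda_0}^{-1}(Z)\cap u_{\Lambda_2}^{-1}(Z)$ at $x$. If the chain is not degenerate, this is less than $d$, so its first end lies in $Z_1$. Such chains have total probability at most $\mu(Z_1)$.
\end{proof}

We now show, by induction on $d\le n-1$, that there is $\delta_d>0$ with
\[
\mu(Z)\le C\deg(Z)D^{-\delta_d}\qquad\text{whenever }\dim Z\le d .
\]
For the empty set we take $\delta_{-1}=1$. The right-hand side is additive over components, so we may assume that $Z$ is irreducible, of dimension $d$ and degree $\Delta$. Put
\[
\eta=\min\Big\{\frac{\delta_{d-1}}{2n+5},\frac1{4n^2}\Big\}.
\]

After enlarging $C$ we may assume that $D$ is large. Since $D$ has at most $1/\eta$ prime factors of size at least $D^\eta$, some prime $p\in[D^\eta,2D^\eta]$ satisfies the hypotheses of Proposition~\ref{prop:step}. With the induction hypothesis we obtain
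\[
\mu(Z)^n\le\mu(Z)^2\le\frac{C\Delta^2}p+Cp^{2n+4}\Delta^{d+1}D^{-\delta_{d-1}}\le C\Delta^nD^{-\eta}.
\]
So we can take $\delta_d=\eta/n$, and the theorem holds with $\delta=\delta_{n-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:proof2}

Let $\mathfrak F\subset\Omega$ be a fundamental set for $\OO(\Lambda)$, made of finitely many rational translates of a Siegel set of $\SO(V)$. We use the following results.

\begin{enumerate}
\item[(a)] The restriction of $u_\Lambda$ to $\mathfrak F$ is definable in $\IR_{\mathrm{an,exp}}$. The image of a nonconstant analytic semialgebraic arc in $u_\Lambda^{-1}(Z)$ lies in a weakly special subvariety of positive dimension contained in $Z$. This is the Ax--Lindemann theorem \cite{KUY}; see \cite[Lemma~4.1]{PT} for the passage to semialgebraic sets.
\item[(b)] If $Y\subsetneq\cM$ is irreducible and Hodge generic, then the weakly special subvarieties of positive dimension contained in $Y$ are not Zariski dense in $Y$. This is \cite[Thm.~4.1]{Ullmo}, as the adjoint group of $\SO(V)$ is simple.
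\item[(c)] If $g\in\SO(V)$ satisfies $g\mathfrak F\cap\mathfrak F\neq\emptyset$, then the height of $g$ is bounded by a polynomial in its denominator \cite[Thm.~1.1]{OrrSiegel}.
\item[(d)] Let $Y_s\subset\IR^{m_1}\times\IR^{m_2}$ be a definable family and let $\varepsilon>0$. There is $c'$, independent of $s$, with the following property. Let $\Sigma\subset Y_s$ consist of points whose first coordinate is rational of height at most $H$, and suppose that $|\mathrm{pr}_2(\Sigma)|>c'H^\varepsilon$. Then there is a continuous path $\beta$ in $Y_s$ such that $\mathrm{pr}_1\beta$ is semialgebraic, and $\mathrm{pr}_2\beta$ is nonconstant and starts in $\mathrm{pr}_2(\Sigma)$ \cite[Cor.~7.2]{HP}.
\end{enumerate}

By (b) and noetherian induction, the weakly special subvarieties of positive dimension contained in $Z$ lie in a finite union $Z^*$ of irreducible closed subvarieties which are not Hodge generic. By Zarhin's theorem, a branch $B$ of such a subvariety has $N_B\ne0$, or else $N_B=0$ and $E_B\ne\IQ$. In the first case choose a nonzero vector of $N_B\cap\Lambda$. In the second choose an element of $E_B\setminus\IQ$ preserving $\Lambda$. These finitely many choices give a constant $c$ such that every point of $Z^*\cap\cP(T)$ satisfies (1) or (2).

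It remains to count the points of $\cP(T)$ in $Z\setminus Z^*$. We may assume that $r\ge1$, since otherwise $\cP(T)$ is a single point. We claim that if $x,x'\in\mathfrak F$ represent points of $\cP(T)$, then $x'=gx$ for some $g\in\SO(V)$ of height at most $H=CD^C$.

Indeed, let $\iota\colon T(\Lambda,x)\to T(\Lambda,x')$ be a Hodge isometry. The definite lattices $W=W(\Lambda,x)$ and $W'=W(\Lambda,x')$ are rationally isometric by Witt's theorem. They have reduced bases whose Gram matrices have entries $O(D)$. An isotropic integral quadratic form of given rank has a nontrivial zero of size polynomial in its coefficients \cite{Cassels}. Applying this to $W'\oplus[-w^2]$, where $w$ is the first basis vector of $W$, we find a vector of $W'\otimes\IQ$ of square $w^2$ and polynomial height.

Passing to orthogonal complements and repeating, we obtain an isometry $j\colon W\otimes\IQ\to W'\otimes\IQ$ with denominator at most $CD^C$. After composing $j$ with the reflection in $w$ if necessary, $g=\iota\oplus j$ has determinant $1$. Its denominator with respect to $\Lambda$ is at most $CD^C$, because $T(\Lambda,x)\oplus W$ has index at most $D$ in $\Lambda$. The claim follows from (c).

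Now apply (d) to the definable family
\[
Y_x=\{(g,x')\in\SO(V\otimes\IR)\times\mathfrak F\mid gx=x',\ u_\Lambda(x')\in Z\},\qquad x\in\mathfrak F .
\]
Let $x$ represent a point of $\cP(T)$. Let $\Sigma$ contain one pair $(g,x')$ as in the claim for each point of $\cP(T)$ in $Z\setminus Z^*$. If $|\Sigma|>c'H^\varepsilon$, then $\mathrm{pr}_2\beta=(\mathrm{pr}_1\beta)x$ is a nonconstant semialgebraic path in $u_\Lambda^{-1}(Z)$. By (a), its first nonconstant analytic piece maps into the closed set $Z^*$. So does its starting point, contrary to the choice of $\Sigma$. Hence $|\Sigma|\le c'H^\varepsilon$, and $\varepsilon$ was arbitrary. \qed

\section{Examples}\label{sec:examples}

Except in \S\ref{sec:pol}, we take $\Lambda=\bU^2\oplus\bE_8^2$ and let $X$ be a K3 surface with $\cJ_X\ne\emptyset$. Fibrations are counted up to automorphisms.

\subsection{Nodal fibers}

\begin{theorem}\label{thm:nodal}
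If $\rho\ge5$, then all but a proportion $O(D^{-\delta})$ of the jacobian fibrations on $X$ have $24$ nodal fibers and Mordell--Weil group $\IZ^{\rho-2}$. In particular, $X$ has such a fibration unless $S_X$ belongs to a finite set of lattices.
\end{theorem}

\begin{proof}
A fibration has $24$ nodal fibers exactly when the binary form $4a^3+27b^2$ of degree $24$ has simple roots. This is a nonempty open condition on $(a,b)$. The period map is algebraic and surjective, so the condition holds outside a closed subset $Z\subsetneq\cM$. Apply Theorem~\ref{thm:main}. When all fibers are irreducible, the Mordell--Weil group is isomorphic to the frame. Finally, there are only finitely many lattices of bounded rank and discriminant.
\end{proof}

Theorem~\ref{thm:structure} says more if $X$ has no real or complex multiplication. There is an absolute constant $c$ such that, among the fibrations with irreducible fibers and no nonzero section of height at most $c$, only $O_\varepsilon(D^\varepsilon)$ have a cuspidal fiber.

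\subsection{The number of fibrations}

The points with $\Gamma_x\ne\{\pm1\}$ form a Zariski closed subset $Z_{\mathrm{aut}}\subsetneq\cM$.

\begin{theorem}\label{thm:count}
If $\rho\ge5$, then
\[
|\cJ_X/{\Aut(X)}|=\frac{2\,|\OO(T_X^\sharp)|\mass(\cW_X)}{|\OO_\hdg(T_X)|}\,\big(1+O(D^{-\delta})\big).
\]
If $X$ has no real or complex multiplication, the formula holds for $\rho\ge4$ with error term $O_\varepsilon(D^{-1/2+\varepsilon})$.
\end{theorem}

\begin{proof}
By \eqref{eq:mass}, the main term is the sum of $2/|\Gamma_x|$ over $\cP(T_X)$. The summands lie between $1/C$ and $1$, and they equal $1$ outside $Z_{\mathrm{aut}}$. Apply Theorem~\ref{thm:main} or Corollary~\ref{cor:sharp} to $Z_{\mathrm{aut}}$.
\end{proof}

\subsection{Optimality of the exponent}

Let $X$ be very general with $S_X\cong\bU\oplus\bE_8\oplus[-2N]$, so that $D=2N$. Let $Z$ be the divisor of fibrations with a reducible fiber, that is, whose frame contains a root.

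The density of the form $-v^2/2$ on $\bE_8\otimes\IZ_p$ is at least $1-p^{-4}$ at every element of $\IZ_p$. The same bound follows for $\bE_8\oplus[-2N]$. By Siegel's theorem the average number of roots in $\cW_X$ is $\gg D^{-1/2}$. A lattice of rank $9$ has a bounded number of roots, so $\mu(Z)\gg D^{-1/2}$. Hence the exponent in Corollary~\ref{cor:sharp} cannot be improved.

\subsection{Picard number four}

\begin{proposition}
There are K3 surfaces with $\rho=4$, $\cJ_X\neq\emptyset$ and arbitrarily large discriminant, all of whose jacobian fibrations lie in $Z_{\mathrm{aut}}$.
\end{proposition}

\begin{proof}
Both $\bU^2$ and $\bE_8$ have an isometry $\omega$ with $\omega^2+\omega+1=0$, and therefore so does $\Lambda$. Let $q\ge5$ be a prime with $q\equiv2\pmod3$, and choose $v$ in a summand $\bE_8$ with $v^2=-2q$. Then $W=\IZ[\omega]v\cong\bA_2(q)$ is primitive, because $q$ is inert in $\IZ[\omega]$. Put $T=W^\perp$. A very general positive line in an eigenspace of $\omega$ on $T\otimes\IC$ is the period of a K3 surface $X$ with $T_X=T$, $\rho=4$ and $D=3q^2$. The isometry $\omega$ of $T$ is a Hodge isometry.

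Every frame of $X$ is isometric to $\bA_2(q)$, which is unique in its genus. The orthogonal group of its discriminant form is the product of $\{\pm1\}$ and a dihedral group. So it has exactly two elements of order $3$, induced by $\omega^{\pm1}$. For every gluing, $\omega|_T$ therefore extends to an element of order $3$ of $\Gamma_x$.
\end{proof}

Thus the hypothesis $r\ge3$ in Theorem~\ref{thm:main} cannot be weakened.

\subsection{Polarizations}\label{sec:pol}

Let $\mathcal F_{2d}$ be the moduli space of primitively quasi-polarized K3 surfaces of degree $2d$. For a projective K3 surface $X$, let $\cP_{2d}(X)\subset\mathcal F_{2d}$ be the finite set of pairs $(Y,h)$ with $T_Y$ Hodge isometric to $T_X$. These are the quasi-polarizations on the Fourier--Mukai partners of $X$. If $\cJ_X\ne\emptyset$, then always $Y\cong X$.

\begin{theorem}\label{thm:pol}
There is an absolute constant $\delta>0$ such that, for every Zariski closed $Z\subsetneq\mathcal F_{2d}$ and every $X$ with $\rho\ge4$,
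\[
|Z\cap\cP_{2d}(X)|\ll_{d,Z} D^{-\delta}\,|\cP_{2d}(X)|.
\]
\end{theorem}

\begin{proof}
Take $\Lambda=\bU^2\oplus\bE_8^2\oplus[-2d]$, so that $n=19$ and $r=\rho-1$. The natural map $\mathcal F_{2d}\to\cM$ is finite and surjective, and $\cP_{2d}(X)$ is the preimage of $\cP(T_X)$. Apply Theorem~\ref{thm:main} to the image of $Z$.
\end{proof}

For example, Chen \cite{Chen} proved that on a general polarized K3 surface $(Y,h)$ all rational curves in $|h|$ are nodal. The same therefore holds for almost all quasi-polarizations of degree $2d$ on any K3 surface with a jacobian fibration, $\rho\ge4$ and large discriminant.

\end{document}
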